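\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}

\title{Singularity Classes of Special 2-Flags\\ via Weighted Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mormul proved that the singularity class of a germ of a special 2-flag equals the label of each of its Extended Kumpera--Ruiz pseudo-normal forms. We give a short, self-contained proof. The difficult step is an upper bound for one member of a small flag. We obtain it without computing that flag, from a single table of weights which serves all lengths and all values of the constants in the pseudo-normal forms.

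\medskip\noindent
\emph{Key words:} special 2-flag; singularity class; small flag; Lie filtration.

\noindent
\emph{Mathematics Subject Classification:} 58A30; 58A17.
\end{abstract}

\section{Introduction and main theorem}

Germs of Goursat distributions can be sorted in two ways. One uses the polynomial local models of Kumpera and Ruiz \cite{KR}. The other, due to Montgomery and Zhitomirskii \cite{MZ}, uses the positions of the members of the flag relative to their Cauchy characteristics. The two sortings agree. This note concerns the corresponding fact for flags whose ranks grow by two at each step.

We work with germs, either all smooth or all real analytic, and identify a distribution with its module of sections. The \emph{Cauchy-characteristic module} of $\Delta$ is $L(\Delta)=\{v\in\Delta : [v,\Delta]\subset\Delta\}$.

\begin{definition}
A rank-3 distribution $D$ on a manifold $M^{2r+3}$ generates a \emph{special $2$-flag of length $r\ge1$} if:
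\begin{itemize}\itemsep=0pt
\item the modules $D^r=D$ and $D^{i-1}=D^i+[D^i,D^i]$, $i=r,\dots,1$, are distributions of ranks $3,5,\dots,2r+3$;
\item $L(D^i)$ is a corank-1 subdistribution of $D^{i+1}$ for $1\le i<r$, and $L(D^r)=0$;
\item $D^1$ has an involutive corank-1 subdistribution $F$.
\end{itemize}
\end{definition}

Mormul attached to such germs words of length $r$ over $\{1,2,3\}$ in two ways, both recalled in Section~\ref{sing}. In \cite{M04} he constructed polynomial models, the \emph{Extended Kumpera--Ruiz} (EKR) pseudo-normal forms. Each is specified by a word, its \emph{type}, and by some real constants. In \cite{M09} he gave a coordinate-free definition of a word, the \emph{singularity class}, and proved the following.

\begin{theorem}[{main theorem; \cite[Theorem 1]{M09}}]\label{main}
If a germ $D$ generates a special $2$-flag of length $r\ge1$ and has singularity class $j_1.j_2\dots j_r$, then every EKR pseudo-normal form of $D$ has type $j_1.j_2\dots j_r$.
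\end{theorem}

Most of the proof in \cite{M09} goes into one inclusion for a member $V_{2l+3}$ of a small flag. Generators of the successive members are listed, and those which cannot affect the answer are removed in repeated rounds. The lists depend on the parity of $l$ and are written out for odd $l$. We replace this computation by Lemma~\ref{weights} and the table in Section~\ref{three}. The reduction to that inclusion, and the vector field used in Section~\ref{two}, come from \cite{M09}, but everything needed is proved here.

Among later works, Mormul and Pelletier \cite[Example 3]{MP} note a quick tangency test for the letter 3, limited to the case $l=0$. Sikorski \cite{S} uses weights of coordinates to show that EKRs of different types have different small growth vectors, provided all their constants vanish. Mormul \cite[Theorem 2.1]{M23} extended Theorem~\ref{main} to flags of every width. We rely on \cite[Section 3]{S} for the content of \cite{M23}, and our comparison of proofs is with \cite{M09}.

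Weights are a classical tool for estimating Lie brackets; see Bella\"iche \cite{B} and, for EKRs, \cite{M04,S}. The point particular to our proof is that, besides the coordinate fields, one composite vector field receives a weight of its own. This makes the constants harmless.

\section{Weighted vector fields bound small flags}

The \emph{small flag} of a distribution $\Delta$ consists of the modules
\[
V_1=\Delta,\qquad V_{n+1}=V_n+[\Delta,V_n].
\]
For a module $U$ of vector field germs at $p$, we write $U(p)$ for the space of their values at $p$. Let $\mm$ be the ideal of function germs vanishing at $p$. For $a\le0$, let $\mm^a$ be the whole ring.

\begin{lemma}\label{weights}
Let finitely many vector fields $E$ be given integer weights $w(E)\ge1$, and let $G_n$ be the module generated by those of weight at most $n$. Suppose that any two of them satisfy
\begin{equation}\label{filt}
[E,E']\in G_{w(E)+w(E')}.
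\end{equation}
If $\Delta\subset G_1+\mm\,G_2$, then the small flag of $\Delta$ satisfies $V_n(p)\subset G_n(p)$ for all $n$.
\end{lemma}

\begin{proof}
Put $H_n=\sum_E\mm^{w(E)-n}E$. Then $H_n(p)=G_n(p)$, and $\mm^{a-n}G_a\subset H_n$ for every $a$. Let $E,E'$ have weights $w,w'$, and take $f\in\mm^{w-n}$, $f'\in\mm^{w'-n'}$. In
\[
[fE,f'E']=ff'\,[E,E']+f\,E(f')\,E'-f'\,E'(f)\,E
\]
the first term lies in $H_{n+n'}$ by \eqref{filt}. So does the second, because $w\ge1$ gives
\[
f\,E(f')\in\mm^{w+w'-n-n'-1}\subset\mm^{w'-n-n'},
\]
and so does the third, by symmetry. Thus $[H_n,H_{n'}]\subset H_{n+n'}$. Since $\Delta\subset H_1\subset H_2\subset\cdots$, induction gives $V_n\subset H_n$. Now evaluate at $p$.
\end{proof}

Condition \eqref{filt} says that the $G_n$ form a Lie filtration, a notion going back to Tanaka \cite{T}. Combining such filtrations with orders of vanishing is a standard idea; compare \cite{LM}.

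\section{Singularities of special 2-flags}\label{sing}

\subsection{Sandwich classes and singularity classes}

Let $D$ be a germ at $p$ generating a special 2-flag of length $r$. Put $L^0=F$ and $L^i=L(D^i)$ for $1\le i\le r$. (The uniqueness of $F$ is checked in Proposition~\ref{position}.) Call a position $i\in\{2,\dots,r\}$ \emph{singular} if
\[
D^i(p)\subset L^{i-2}(p).
\]
Position 1 is never singular. The set of singular positions is the information recorded by the \emph{sandwich class} of \cite{M09}.

\begin{definition}[\cite{M09}]\label{class}
The \emph{singularity class} $j_1.j_2\dots j_r$ of $D$ has the letter 1 at each non-singular position and the letter 2 at the first singular position. For any later singular position $s$, let $\nu$ be the last singular position before $s$, let $l=s-\nu-1$, and let $V_1\subset V_2\subset\cdots$ be the small flag of $D^s$. Then
\[
j_s=3\quad\text{if}\quad V_{2l+3}(p)\subset L^{\nu-2}(p),\qquad\text{and}\quad j_s=2\quad\text{otherwise.}
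\]
\end{definition}

This definition uses no coordinates, so diffeomorphic germs have the same class.

\subsection{Definition of EKRs}

Take a word $k_1.k_2\dots k_r$ over $\{1,2,3\}$ which obeys the \emph{least upward jumps rule}: $k_1=1$, and the first letter other than 1, if there is one, is 2. Take also any real constants $b_i,c_i$. On $\R^{2r+3}(t,x_0,y_0,\dots,x_r,y_r)$ put $Z_0=\p_t$ and, for $1\le i\le r$,
\begin{equation}\label{Z}
Z_i=\begin{cases}
Z_{i-1}+(b_i+x_i)\,\p_{x_{i-1}}+(c_i+y_i)\,\p_{y_{i-1}} & \text{if } k_i=1,\\
x_iZ_{i-1}+\p_{x_{i-1}}+(c_i+y_i)\,\p_{y_{i-1}} & \text{if } k_i=2,\\
x_iZ_{i-1}+y_i\,\p_{x_{i-1}}+\p_{y_{i-1}} & \text{if } k_i=3.
\end{cases}
\end{equation}
Parentheses around vector fields will denote the module they generate. The germ of $(Z_r,\p_{x_r},\p_{y_r})$ at $0$ is an \emph{EKR of type $k_1.k_2\dots k_r$}. It is a \emph{pseudo-normal form} of each germ diffeomorphic to it. Every germ generating a special 2-flag has such a form \cite[Theorem 3]{M04}; this fact is not used below.

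\subsection{The sandwich class of an EKR}

For $0\le i\le r$ put
\[
K_i=(\p_{x_i},\p_{y_i},\dots,\p_{x_r},\p_{y_r}),
\]
and put $K_{r+1}=0$. By induction from \eqref{Z}, the field $Z_i$ involves no variable of index greater than $i$, has no component along the generators of $K_i$, and has some component equal to 1. In particular,
\begin{equation}\label{out}
Z_i(0)\notin K_i(0).
\end{equation}

\begin{proposition}\label{position}
For an EKR one has $D^i=(Z_i)+K_i$ and $L^i=K_{i+1}$ for $0\le i\le r$.
\end{proposition}

\begin{proof}
Write $\Delta^i=(Z_i)+K_i$ and let $i\ge1$. By \eqref{Z}, the brackets $P=[\p_{x_i},Z_i]$ and $Q=[\p_{y_i},Z_i]$ are two of the three fields $Z_{i-1},\p_{x_{i-1}},\p_{y_{i-1}}$, and the third enters $Z_i$ with coefficient 1. Hence $P,Q$ form a frame of $\Delta^{i-1}/\Delta^i$. If $v\equiv fZ_i+g\p_{x_i}+h\p_{y_i}$ and $v'\equiv f'Z_i+g'\p_{x_i}+h'\p_{y_i}$ modulo $K_{i+1}$, then
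\begin{equation}\label{levi}
[v,v']\equiv(gf'-fg')\,P+(hf'-fh')\,Q \pmod{\Delta^i}.
\end{equation}
So $\Delta^i+[\Delta^i,\Delta^i]=\Delta^{i-1}$, and $D^i=\Delta^i$ follows for all $i$ by descending induction. The right side of \eqref{levi} vanishes for all $v'$ exactly when $f=g=h=0$. Thus $L(D^i)=K_{i+1}$ for $i\ge1$.

For $i=1$, the right side of \eqref{levi} vanishes on pairs of vectors from $F$, by involutivity. Having corank 1 in $D^1$, the distribution $F$ contains at each point a nonzero vector $v=g\p_{x_1}+h\p_{y_1}$. This forces $f'=0$ for every vector $v'$ of $F$ at that point. Hence $F\subset K_1$, and the two ranks are equal.
\end{proof}

\begin{corollary}\label{sandwich}
A position $i$ is singular for an EKR if and only if $k_i\ne1$.
\end{corollary}

\begin{proof}
This is clear for $i=1$. By Proposition~\ref{position}, a position $i\ge2$ is singular exactly when $Z_i(0)\in K_{i-1}(0)$. Modulo $K_{i-1}$, the field $Z_i$ equals $Z_{i-1}$ if $k_i=1$, and $x_iZ_{i-1}$ otherwise. Apply \eqref{out} to $Z_{i-1}$.
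\end{proof}

\section{Proof of Theorem~\ref{main}}

We may assume that $D$ is an EKR of some type $k_1.k_2\dots k_r$, and we must show that $j_i=k_i$ for all $i$. By Corollary~\ref{sandwich}, the two words have their letters 1 in the same positions. In both words the first other letter is 2. It remains to consider positions $2\le\nu<s=\nu+l+1$ with
\[
k_\nu\ne1,\qquad k_{\nu+1}=\dots=k_{s-1}=1,\qquad k_s\ne1,
\]
where $l=0$ is allowed. By Definition~\ref{class} and Proposition~\ref{position}, the claim is that the small flag of $D^s=(Z_s)+K_s$ satisfies
\begin{equation}\label{goal}
V_{2l+3}(0)\subset K_{\nu-1}(0)\quad\Longleftrightarrow\quad k_s=3.
\end{equation}

Both directions use the field
\[
W=Z_{s-1}=Z_\nu+\sum_{i=\nu+1}^{s-1}\bigl((b_i+x_i)\,\p_{x_{i-1}}+(c_i+y_i)\,\p_{y_{i-1}}\bigr).
\]
Since $k_\nu\ne1$, we have $W(0)\in K_{\nu-1}(0)$. The bracket of a coordinate field with $W$ is the corresponding partial derivative of $W$. So the map $v\mapsto[v,W]$ produces two chains, of $l+1$ arrows each:
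\begin{equation}\label{chains}
\begin{aligned}
&\p_{x_{s-1}}\longmapsto\cdots\longmapsto\p_{x_\nu}\longmapsto Z_{\nu-1},\\
&\p_{y_{s-1}}\longmapsto\cdots\longmapsto\p_{y_\nu}\longmapsto \p_* .
\end{aligned}
\end{equation}
Here each arrow lowers the index by one, $\p_*=\p_{y_{\nu-1}}$ if $k_\nu=2$, and $\p_*=\p_{x_{\nu-1}}$ if $k_\nu=3$.

\subsection{Non-inclusion: $k_s=2$}\label{two}

In this case $Z_s=x_sW+\p_{x_{s-1}}+(c_s+y_s)\,\p_{y_{s-1}}$. As $W=[\p_{x_s},Z_s]$, the Jacobi identity gives $[V_n,W]\subset V_{n+2}$. Bracket $Z_s\in V_1$ with $W$ a total of $l+1$ times. Since $W$ annihilates the functions $x_s$ and $y_s$, the chains \eqref{chains} give
\[
Z_{\nu-1}+(c_s+y_s)\,\p_*\in V_{2l+3}.
\]
By \eqref{out}, the value of this field at $0$ is not in $K_{\nu-1}(0)$.

\subsection{Inclusion: $k_s=3$}\label{three}

Give weights to $W$ and to all the coordinate fields as follows.
\begin{center}
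\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}\hline
field & weight\\ \hline\hline
$W$ & $2$\\ \hline
$\p_{x_i}$, $\p_{y_i}$ \ for $i\ge s$ & $1$\\ \hline
$\p_{y_{s-n}}$ \ for $1\le n\le l+1$ & $2n-1$\\ \hline
$\p_{x_{s-n}}$ \ for $1\le n\le l+1$ & $2n$\\ \hline
$\p_{x_{\nu-1}}$, $\p_{y_{\nu-1}}$ & $2l+3$\\ \hline
all other coordinate fields & $2l+4$\\ \hline
\end{tabular}
\end{center}
Then $G_{2l+3}=(W)+K_{\nu-1}$, while $G_{2l+4}$ contains every vector field.

Coordinate fields commute, so \eqref{filt} only requires $[E,W]\in G_{w(E)+2}$ for each coordinate field $E$. If $E$ has index at least $s$, this bracket is zero. If $w(E)\ge2l+2$, there is nothing to check. Every other $E$ occurs in \eqref{chains}, where it is sent to a coordinate field of weight $w(E)+2$.

Finally, $K_s\subset G_1$ and
\[
Z_s=\p_{y_{s-1}}+x_sW+y_s\,\p_{x_{s-1}}\in G_1+\mm\,G_2 .
\]
So Lemma~\ref{weights} applies to $D^s$ and yields
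\[
V_{2l+3}(0)\subset G_{2l+3}(0)=\R\,W(0)+K_{\nu-1}(0)=K_{\nu-1}(0).
\]
This proves \eqref{goal}, and with it Theorem~\ref{main}.\qed

\begin{remark}
The field $W$ has weight 2 although it has components along coordinate fields of weight up to $2l+4$. Lemma~\ref{weights} allows this, because the weighted fields need not be independent. The constants sit inside $W$. They either disappear when $W$ is differentiated or end up in $G_{2l+4}$, so they never have to be normalized.
\end{remark}

\appendix
\section{Example: the classes 1.2.1.2 and 1.2.1.3}

For comparison we revisit the example of \cite[Appendix B]{M09}. Here $\nu=2$, $s=4$, $l=1$, and
\[
W=x_2Z_1+\p_{x_1}+(c_2+y_2)\,\p_{y_1}+(b_3+x_3)\,\p_{x_2}+(c_3+y_3)\,\p_{y_2}.
\]
In type 1.2.1.2, the field $[[Z_4,W],W]=Z_1+(c_4+y_4)\,\p_{y_1}$ lies in $V_5$ and has $\p_t$-component 1. Hence $V_5(0)\not\subset F(0)$. In type 1.2.1.3 the weights are
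\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
$\p_{x_4},\ \p_{y_4},\ \p_{y_3}$&$W,\ \p_{x_3}$&$\p_{y_2}$&$\p_{x_2}$&$\p_{x_1},\ \p_{y_1}$&$\p_t,\ \p_{x_0},\ \p_{y_0}$\\ \hline
\end{tabular}
\end{center}
All fields in the first five columns have their values at $0$ in $F(0)$. Hence $V_5(0)\subset F(0)$.

\end{document}
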